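\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Cb}{\overline{\mathbf{C}}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\mean}[1]{\langle #1\rangle}

\title[Equivalent media by energy estimates]{Volumetric metamaterials and metasurfaces made of bubbles:\\ a direct proof by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{bubbly media, Minnaert resonance, effective medium theory, capacity, metamaterials, metasurfaces}

\begin{document}

\begin{abstract}
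We give a short proof of the theorems of Ammari, Challa, Choudhury and Sini on the media equivalent to a cluster of small, highly contrasted bubbles. One argument covers two distributions, neither of which needs to be periodic.
\begin{enumerate}
\item Bubbles filling a volume generate a potential whose sign changes at the Minnaert frequency. A dense cluster excited just above this frequency generates a sound-soft obstacle.
\item Bubbles lying on an open or closed surface generate a Dirac potential or, in the dense case, a sound-soft screen.
\end{enumerate}
The proof starts from the transmission problem and does not use the point-interaction approximation. It allows a wider range of parameters and sharpens the error terms. The Minnaert frequency must be defined through the capacity. The formula in the original statements agrees with this for spherical bubbles, and we show that it has to be corrected for other shapes.
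\end{abstract}

\maketitle

\section{Introduction}

A gas bubble in a liquid resonates at a wavelength far larger than its size. A small amount of gas can therefore change the propagation of sound considerably, and this makes bubbles natural building blocks for acoustic metamaterials. The basic question is which homogeneous body or surface scatters like a given cluster.

Effective equations for bubbly liquids go back to \cite{CMPT}. The resonance of one bubble of arbitrary shape is computed in \cite{Minn}. Volume distributions near the resonance are treated in \cite{AZ}, random ones in \cite{FA}, and periodic flat screens in \cite{Screen}. Ammari, Challa, Choudhury and Sini \cite{Source} consider volumes and curved surfaces, frequencies near and away from the resonance, and also the dense regime. They start from the point-interaction expansion proved in the long paper \cite{Point}. Following \cite{CMS}, they compare the resulting algebraic system with an integral equation by summing over layers of cells. This requires pointwise bounds for the solution of a singularly perturbed integral equation, and it is done separately for volumes and surfaces.

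Here we prove the two theorems of \cite{Source} without any of these steps. We surround each bubble by a ball and replace the field in it by the Helmholtz solution with the same boundary values. This leaves the far field unchanged, and it reduces the many-body problem to an energy estimate for \emph{one} bubble in \emph{one} ball. A Poincar\'e inequality on each cell then identifies the limit. The convergence proof uses only textbook facts. Two classical regularity results are quoted, solely for the rates in the dense regime.

The tools have known origins. Balls around the inclusions, and the capacity that comes out of them, are the basis of the work of Cioranescu and Murat \cite{CM}. Cell inequalities like Lemma~\ref{cell} are used for Dirichlet holes in \cite{KP}. Non-resonant inclusions have a short variational treatment in \cite{GV}, and point interactions of one sign are homogenized through quadratic forms in \cite{CCF}. Lemma~\ref{kohn} is a version of Kohn's stationary principle for the scattering amplitude \cite{Kohn}. Our contribution is Lemma~\ref{one}, which holds on both sides of the resonance, and the resulting proof.

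One constant in \cite{Source} needs a correction. The resonance is defined there by a surface average, which agrees with the Minnaert frequency of \cite{Minn} for balls but not for general shapes. We state the theorems with the frequency of \cite{Minn}, and we show that they fail for spheroids without this change.

Section~\ref{back} fixes the model and Section~\ref{main} states the results. Section~\ref{formal} explains the scattering coefficient. The proofs occupy Sections~\ref{local} and~\ref{limit}. The appendix compares the two definitions of the resonance.

\section{Background and notations}\label{back}

We write $X\lesssim Y$ or $X=O(Y)$ when $|X|\le cY$ for all small $a$, with $c$ independent of $a$, of the bubble considered and of the directions $\hat x,\theta$. The notation $X\simeq Y$ means $X\lesssim Y\lesssim X$.

\subsection*{The model}
The bubbles are $D_m=z_m+aB$, $m=1,\dots,M$, where $B$ is a connected Lipschitz domain of diameter one containing the origin. Their minimum distance is $d\simeq a^t$. The background has fixed density $\rho_0$ and bulk modulus $k_0$. Those of the bubbles are
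\[
\rho=\varepsilon\rho_0,\qquad k=\bar k\,a^{1+\gamma},\qquad\text{with}\quad \varepsilon\simeq a^{1+\gamma},\quad \bar k\simeq1,\quad 0\le\gamma\le1 .
\]
Thus the two wave speeds are comparable, and $\varepsilon\lesssim a$. The frequency $\omega\simeq1$ and the constant $\bar k$ may depend on $a$. We put $\kappa_0^2=\omega^2\rho_0/k_0$ and $u^I=e^{i\kappa_0x\cdot\theta}$. If $\rho_a,k_a$ denote the piecewise constant coefficients, the total field solves
\[
\nabla\cdot(\rho_a^{-1}\nabla u)+\omega^2k_a^{-1}u=0\quad\text{in }\R^3,\qquad u-u^I\ \text{radiating}.
\]
This classical problem has a unique solution. The far-field pattern of $u-u^I$ is denoted by $u^\infty(\hat x,\theta)$.

Fix a large ball $B_R$ and let $H=H^1(B_R)$, with norm $\norm{\cdot}$. The exterior Dirichlet-to-Neumann map $T$ on $\partial B_R$ is symmetric, depends smoothly on $\kappa_0$, and satisfies $\operatorname{Re}\int_{\partial B_R}\bar\varphi\,T\varphi\le0$; see \cite[Section 2.6]{Ned}. All our forms are bilinear. Set
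\[
\A_0(\psi,\varphi)=\int_{B_R}(\nabla\psi\cdot\nabla\varphi-\kappa_0^2\psi\varphi)-\int_{\partial B_R}\varphi\,T\psi,
\qquad
F_\theta(\varphi)=\int_{\partial B_R}(\partial_\nu u^I-Tu^I)\varphi .
\]
With $q=\omega^2\rho_0(k^{-1}-k_0^{-1})\simeq\varepsilon^{-1}$, the field $u$ satisfies, for all $\varphi\in H$,
\begin{equation}\label{weak}
\A_0(u,\varphi)=F_\theta(\varphi)+\sum_mf_m(\varphi),\qquad
f_m(\varphi):=q\int_{D_m}u\varphi-(\varepsilon^{-1}-1)\int_{D_m}\nabla u\cdot\nabla\varphi .
\end{equation}
Green's representation of the far field \cite{CK} and the symmetry of $T$ give, for $W\in H$ radiating outside $B_R$,
\begin{equation}\label{far}
4\pi W^\infty(\hat x)=F_{-\hat x}(W).
\end{equation}

\subsection*{The distribution of the bubbles}
The cluster occupies a set $S$ of dimension $p$, of one of the following kinds.
\begin{itemize}
\item $S=\Omega$ is a bounded Lipschitz domain, and $p=3$.
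\item $S=\Sigma$ is the boundary $\Gamma$ of such a domain, or an open part of $\Gamma$ with Lipschitz edge, and $p=2$.
\end{itemize}
Subsets of $S$ are measured by volume or area accordingly. Let $K\ge0$ belong to $C^{0,\lambda}(\overline S)$, $0<\lambda<1$, let $s>0$, and put $\ell=a^{s/p}$.

In \cite{Source}, $S$ is filled, up to a boundary layer of width $O(\ell)$, by disjoint cells of diameter $O(\ell)$. The cell with marked point $y$ contains $\lfloor K(y)+1\rfloor$ centres and has measure $\ell^p\lfloor K(y)+1\rfloor/(K(y)+1)$. We use only two consequences of this construction, valid for some fixed $L\ge1$.
\begin{itemize}
\item[(H1)] The sets $T_m=S\cap B(z_m,L\ell)$ cover $S$, and no ball of radius $\ell$ contains more than $L$ centres.
\item[(H2)] There are sets $S_m\subset T_m$ with $|S_m|\ge\ell^p/L$ such that
\[
\Theta:=\sum_m\frac{\ell^p}{|S_m|}\chi_{S_m}\qquad\text{satisfies}\qquad\norm{\Theta-(K+1)}_{L^1(S)}\lesssim\ell^\lambda .
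\]
\end{itemize}
To check (H2), take for $S_m$ the cell containing $z_m$. Then $\Theta=K(y)+1$ on that cell, and the boundary layer has measure $O(\ell)$. If some cells cross the boundary of $S$, take $S_m=T_m$ for their centres.

It follows that $\Theta\lesssim1$, $|T_m|\simeq\ell^p$ and $M\simeq a^{-s}$. The covering property forces $d\lesssim\ell$, that is, $t\ge s/p$.

\subsection*{The limiting problems}
For a real constant $\Cb$ and $V=\Cb(K+1)$, the \emph{penetrable problem} is to find $v_\theta\in H$ with
\begin{equation}\label{PV}
\A_V(v_\theta,\varphi):=\A_0(v_\theta,\varphi)+\int_SVv_\theta\varphi=F_\theta(\varphi)\qquad\text{for all }\varphi\in H.
\end{equation}
The form $\A_V$ is coercive plus compact. Since $V$ is real, a solution of the homogeneous problem vanishes outside $B_R$ by Rellich's lemma, and everywhere by unique continuation. (If it vanishes on one side of a piece of $\Sigma$, it solves the Helmholtz equation across that piece.) So $\A_V$ is invertible. By continuity, the inverse is uniformly bounded for $\kappa_0\simeq1$ and $\Cb=O(1)$.

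The solution satisfies $v_\theta=u^I-\int_S\Phi(\cdot,y)Vv_\theta\,dy$, where $\Phi(x,y)=e^{i\kappa_0|x-y|}/(4\pi|x-y|)$. As $H\subset L^4(S)$ and $\Phi(x,\cdot)$ is bounded in $L^{4/3}(S)$, the function $v_\theta$ is bounded. Moreover,
\[
|\Phi(x,y)-\Phi(x',y)|\lesssim|x-x'|^\lambda\big(|x-y|^{-1-\lambda}+|x'-y|^{-1-\lambda}\big)\quad\text{in }B_R,
\]
and the right-hand side is integrable on $S$. Hence
\begin{equation}\label{holder}
\norm{v_\theta}_{C^{0,\lambda}(B_R)}\lesssim1 .
\end{equation}

The \emph{Dirichlet problem} is to find $v_\theta\in H$, vanishing on $S$, such that $\A_0(v_\theta,\varphi)=F_\theta(\varphi)$ for all $\varphi\in H$ vanishing on $S$. Its well-posedness amounts to the following condition, which is void when $\R^3\setminus\overline S$ is connected.
\begin{itemize}
\item[(W)] $\kappa_0^2$ stays away from the Dirichlet eigenvalues of the bounded components of $\R^3\setminus\overline S$.
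\end{itemize}
Under (W), Rellich's lemma shows that a radiating $H^1_{\rm loc}$ solution of the Helmholtz equation in $\R^3\setminus\overline S$ which vanishes on $S$ is zero. By the Fredholm alternative, $v_\theta$ then exists and depends continuously in $H$ on $\theta$ and $\kappa_0$; see \cite{McL,St}.

\subsection*{The scattering coefficient}
Let $\Capa(B)$ be the capacity of $B$, normalized to be $4\pi$ for the unit ball. Put $c_0=a\Capa(B)$ and $\mu=qa^3|B|$. The Minnaert frequency \cite{Minn} and the scattering coefficient are defined by
\begin{equation}\label{C}
\omega_M^2=\frac{k\Capa(B)}{\rho_0a^2|B|},\qquad
\C=\Big(\frac1{c_0}-\frac1\mu\Big)^{-1}=\frac{a\Capa(B)}{1-\frac{\omega_M^2}{\omega^2}\big(1-\frac k{k_0}\big)^{-1}} .
\end{equation}
Everything will be expressed through
\[
r=\tfrac12\min(d,\ell)\simeq a^t,\qquad \eta=\frac{|\C|+a}{r},\qquad N=\frac{\C}{\ell^p}=\C a^{-s}.
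\]

\section{Main results}\label{main}

\subsection{The regimes}
We keep the numbering of \cite{Source}. The frequency is \emph{away from the resonance} if $|1-\omega_M^2/\omega^2|\gtrsim1$. It is \emph{near the resonance} if $1-\omega_M^2/\omega^2=l_Ma^{h_1}+O(a^2)$, with $l_M\ne0$ and $0<h_1<1$.
\begin{itemize}
\item[(1a)] $\gamma<1$, $s=2-\gamma$ and $t<1$. Set
\[
\Cb=-\omega^2\rho_0|B|/\bar k,\qquad E=a^{1-\gamma}+a^{1-t}.
\]
\item[(1b)] $\gamma=s=1$, $t<1$, and $\omega$ is away from the resonance. Set
\[
\Cb=-\frac{\omega^2\rho_0|B|}{\bar k\,(1-\omega^2/\omega_M^2)},\qquad E=a^{1-t}.
\]
\item[(2)] $\gamma=1$, $\omega$ is near the resonance, and $t<1-h_1=s$. Set
\[
\Cb=\frac{\omega_M^2\rho_0|B|}{\bar k\,l_M},\qquad E=a^{1-h_1-t}.
\]
\item[(3)] $\gamma=1$, $\omega$ is near the resonance, $l_M>0$, and $t<1-h_1<s$. Set $E=a^{1-h_1-t}$.
\end{itemize}
In the first three regimes, \eqref{C} gives $N-\Cb=O(a^{1-\gamma})$, $O(a^2)$ and $O(a^{2-h_1})$ respectively. In the last one, $\C>0$ and $\C\simeq a^{1-h_1}$. Therefore
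\begin{equation}\label{scales}
\begin{aligned}
&\eta+|N-\Cb|\lesssim E\to0&&\text{in (1a), (1b) and (2)},\\
&\eta\lesssim E\to0,\quad N\simeq a^{1-h_1-s}\to+\infty&&\text{in (3)}.
\end{aligned}
\end{equation}

\subsection{Application to volumetric metamaterials}

\begin{theorem}\label{vol}
Let the bubbles be distributed in $\Omega$. The following estimates hold as $a\to0$, uniformly in $\hat x$ and $\theta$.
\begin{itemize}
\item[(i)] In the regimes {\rm(1a)}, {\rm(1b)} and {\rm(2)}, let $u_a$ solve
\[
(\Delta+n)u_a=0\ \text{ in }\R^3,\qquad n=\kappa_0^2-\Cb(K+1)\chi_\Omega,
\]
with $u_a-u^I$ radiating. Then $u^\infty-u_a^\infty=O(E+a^{s\lambda/3})$.
\item[(ii)] In the regime {\rm(3)}, assume {\rm(W)} and let $u_D$ be the total field for the sound-soft obstacle $\Omega$. Then $u^\infty-u_D^\infty=O(E+a^{(s+h_1-1)/2})$.
\end{itemize}
\end{theorem}

\subsection{Application to metasurfaces}

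\begin{theorem}\label{sur}
Let the bubbles be distributed on $\Sigma$. The following estimates hold as $a\to0$, uniformly in $\hat x$ and $\theta$.
\begin{itemize}
\item[(i)] In the regimes {\rm(1a)}, {\rm(1b)} and {\rm(2)}, let $\sigma=\Cb(K+1)$ and let $u_a$ solve
\[
(\Delta+\kappa_0^2)u_a=0\ \text{ in }\R^3\setminus\overline\Sigma,\qquad[u_a]=0,\quad[\partial_\nu u_a]=\sigma u_a\ \text{ on }\Sigma,
\]
with $u_a-u^I$ radiating. Then $u^\infty-u_a^\infty=O(E+a^{s\lambda/2})$.
\item[(ii)] In the regime {\rm(3)}, assume {\rm(W)} and let $u_D$ be the total field for the sound-soft surface $\Sigma$. Then $u^\infty-u_D^\infty=o(1)$. If $\Sigma$ is closed, the error is $O(E+a^{s+h_1-1})$. If $\Sigma$ is open and smooth, with smooth edge, it is $O(E+a^{b(s+h_1-1)})$ for every $b<1$.
\end{itemize}
\end{theorem}

\begin{remark}
With $\omega_M$ as in \eqref{C}, these results contain Theorems 3.1 and 3.2 of \cite{Source}, where our $\bar k$ is written $k$.
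\begin{enumerate}
\item \emph{Parameters.} In (1a), (1b) and (2), \cite{Source} also requires $t<1/2$. In (3) it requires, among other things, $h_1<1/6$ and $3t<\frac87(1-h_1)$, which implies our condition on $t$. On a surface one has $t\ge s/2$, so those restrictions admit no configuration in (1a), (1b) or (3). Ours do.
\item \emph{Eigenvalues.} Condition (W) is the unique solvability of the limiting problem. This is taken for granted in \cite{Source} for the exterior problem and is assumed there for the interior of a closed surface. We need no condition on the eigenvalues of $\Omega$, or of a domain whose boundary contains an open $\Sigma$.
\item \emph{Errors.} The bounds in \cite{Source} contain $a^{s\lambda/p}$ in the first three regimes. They also contain $a^{1-2t}$ in (1a) and (1b), $a^{1-\gamma}$ in (1a), and $a^{1-h_1-t}+a^{h_1}$ in (2). In (3) they contain $a^{2-2h_1-s-t}\ge E$, together with $a^{(s+h_1-1)/4}$ for volumes and $a^{(s+h_1-1)/2}$ for surfaces. Our rates are thus at least as good.
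\item \emph{Frozen frequency.} In (2), one may replace $\omega$ by $\omega_M$ in the background term of $n$, as in \cite{Source}. This costs $O(a^{h_1})$, because \eqref{PV} depends smoothly on $\kappa_0$.
\end{enumerate}
\end{remark}

\section{Formal arguments}\label{formal}

This section is only a guide and is not used in the proofs. Because of the contrast, the field is almost a constant $y$ in a bubble. If the surrounding field has the value $U$, the bubble adds $c_0(y-U)^2-\mu y^2$ to the energy. The stationary value of this expression in $y$ is $\C U^2$. There are $(K+1)\ell^{-p}$ bubbles per unit measure of $S$, so the cluster should add $N\int_S(K+1)U^2$. This is a potential when $N$ is bounded, and it forces $U=0$ on $S$ when $N\to+\infty$. Lemma~\ref{one} justifies the first step and Lemma~\ref{cell} the second.

\section{The estimates near the bubbles}\label{local}

From now on we assume $\eta\to0$ and take $a$ small. In particular $a\ll r\ll1$.

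\subsection{Replacing the field in small balls}
The balls $G_m=B(z_m,r)$ are disjoint. Write $\norm{\cdot}_m$ for the norm of $H^1(G_m)$, and
\[
e_m(\psi,\varphi)=\int_{G_m}(\nabla\psi\cdot\nabla\varphi-\kappa_0^2\psi\varphi).
\]
Since $r$ is small, Poincar\'e's inequality gives $e_m(\varphi,\bar\varphi)\simeq\norm{\varphi}_m^2$ on $H^1_0(G_m)$. Thus each $\varphi\in H$ has a unique \emph{replacement} $\tilde\varphi\in H$, which equals $\varphi$ outside the balls and solves the Helmholtz equation in each of them. It satisfies $\norm{\tilde\varphi}_m\lesssim\norm{\varphi}_m$. The mean value formula for the Helmholtz equation, applied to $\tilde\varphi$ and to its derivatives, gives
\begin{equation}\label{mv}
\varphi_m:=\tilde\varphi(z_m)=\frac{\kappa_0r}{\sin\kappa_0r}\,\frac1{4\pi r^2}\int_{\partial G_m}\varphi,
\qquad
\sup_{B(z_m,r/2)}|\nabla\tilde\varphi|\lesssim r^{-3/2}\norm{\varphi}_m .
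\end{equation}
We introduce the symmetric form and the norms
\begin{gather*}
\A(\psi,\varphi)=\A_0(\psi,\varphi)+\C\sum_m\psi_m\varphi_m,\\
\norm{\varphi}_*^2=\norm{\varphi}^2+|\C|\sum_m|\varphi_m|^2,\qquad
\norm{\varphi}_{*,m}^2=\norm{\varphi}_m^2+|\C||\varphi_m|^2 .
\end{gather*}
Finally, let $U=\tilde u$. This function has the same far field as $u$.

\subsection{One bubble}

\begin{lemma}\label{one}
For every $m$ and every $\varphi\in H$,
\[
|f_m(\tilde\varphi)+\C\,U_m\varphi_m|\lesssim\eta\,\norm{U}_{*,m}\norm{\varphi}_{*,m}.
\]
\end{lemma}

\begin{proof}
Take $z_m=0$ and write $D,G,e,f$ for $D_m,G_m,e_m,f_m$. Let $\mean{\cdot}$ be the mean over $D$ and $\norm{\cdot}_D$ the norm of $L^2(D)$. Put $Q=q\int_Du=\mu\mean{u}$. By \eqref{weak}, $e(u,\psi)=f(\psi)$ for all $\psi\in H^1_0(G)$. By \eqref{mv},
\begin{equation}\label{flat}
\norm{\nabla\tilde\varphi}_D+a^{1/2}|\mean{\tilde\varphi}-\varphi_m|\lesssim(a/r)^{3/2}\norm{\varphi}_m .
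\end{equation}
Rescaling an extension operator for $B$ and using Poincar\'e's inequality, we associate with each $\psi\in H^1(D)$ a function $X\psi\in H^1_0(G)$ such that
\[
X\psi=\psi-\mean{\psi}\ \text{ in }D,\qquad\norm{X\psi}_m\lesssim\norm{\nabla\psi}_D .
\]

\emph{Step 1. The field is almost constant in $D$.} Testing the equation with $\overline{Xu}$ gives
\[
(\varepsilon^{-1}-1)\norm{\nabla u}_D^2-q\norm{u-\mean{u}}_D^2=-e(u,\overline{Xu})\lesssim\norm{u}_m\norm{\nabla u}_D .
\]
The second term on the left is $O(a^2\varepsilon^{-1}\norm{\nabla u}_D^2)$ and can be absorbed in the first. Hence $\norm{\nabla u}_D\lesssim\varepsilon\norm{u}_m$. For any $\psi$ we have
\[
f(\psi)-Q\mean{\psi}=q\int_D(u-\mean{u})(\psi-\mean{\psi})-(\varepsilon^{-1}-1)\int_D\nabla u\cdot\nabla\psi ,
\]
and therefore
\begin{equation}\label{mono}
|f(\psi)-Q\mean{\psi}|\lesssim\norm{u}_m\norm{\nabla\psi}_D .
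\end{equation}

\emph{Step 2. The capacity.} Let $\mathcal V$ be the space of functions in $H^1_0(G)$ which are constant on $D$. Define the real function $g\in\mathcal V$ by $e(g,\psi)=\mean{\psi}$ for all $\psi\in\mathcal V$. By the Cauchy--Schwarz inequality, $\mean{g}=e(g,g)=1/c_r$, where $c_r$ is the minimum of $e(\psi,\psi)$ over the real $\psi\in H^1_0(G)$ equal to $1$ on $D$.

Let $w$ be the equilibrium potential of $D$ in $\R^3$. Then $\int|\nabla w|^2=c_0$, and $0\le w\le a/|x|$ by the maximum principle. The competitor $(w-a/r)_+/(1-a/r)$ shows that $c_r\le c_0(1-a/r)^{-2}$. Conversely, any competitor $\psi$, extended by zero, satisfies
\[
\int_G|\nabla\psi|^2=c_0+\int_{\R^3}|\nabla(\psi-w)|^2,\qquad
\int_G\psi^2\lesssim a^2r+r^2\int_{\R^3}|\nabla(\psi-w)|^2 .
\]
The identity comes from the minimality of $w$, and the bound from the inequalities of H\"older and Sobolev. So $c_r\ge c_0-O(a^2r)$. We conclude that
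\begin{equation}\label{cap}
\mean{g}=c_0^{-1}+O(r^{-1}),\qquad\norm{g}_m\lesssim a^{-1/2}.
\end{equation}

\emph{Step 3. The value of $Q$.} Put $\zeta=u-U-Qg\in H^1_0(G)$. For $\psi\in\mathcal V$ we have $e(u,\psi)=f(\psi)=Q\mean{\psi}$ and $e(U,\psi)=0$, so $e(\zeta,\psi)=0$. Since $\zeta-X\zeta\in\mathcal V$, it follows that $e(\zeta,\bar\zeta)=e(\zeta,\overline{X\zeta})$. By Step 1 and \eqref{flat},
\begin{equation}\label{zeta}
\norm{\zeta}_m\lesssim\norm{\nabla\zeta}_D=\norm{\nabla(u-U)}_D\lesssim\varepsilon\norm{u}_m+(a/r)^{3/2}\norm{U}_m .
\end{equation}
Inserting this in $u=U+Qg+\zeta$ gives
\begin{equation}\label{u}
\norm{u}_m\lesssim\norm{U}_m+a^{-1/2}|Q| .
\end{equation}
Now average the definition of $\zeta$ over $D$:
\[
\mean{\zeta}=Q\big(\mu^{-1}-\mean{g}\big)-\mean{U}=-Q/\C-\mean{U}+O(|Q|/r).
\]
Sobolev's inequality gives $|\mean{\zeta}|\lesssim a^{-1/2}\norm{\zeta}_{L^6}\lesssim a^{-1/2}\norm{\zeta}_m$. With \eqref{flat}, \eqref{zeta}, \eqref{u} and $\varepsilon\lesssim a\le r\le1$, we obtain
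\[
|Q/\C+U_m|\lesssim r^{-1}\big(|Q|+a^{1/2}\norm{U}_m\big).
\]
Multiply by $|\C|$, and note that $|\C|/r\le\eta$ and $(a|\C|)^{1/2}/r\le\eta$. The term $\eta|Q|$ can be absorbed, which leaves
\begin{equation}\label{Q}
|Q|\lesssim|\C|^{1/2}\norm{U}_{*,m},\qquad|Q+\C U_m|\lesssim\eta|\C|^{1/2}\norm{U}_{*,m}.
\end{equation}

To conclude, write
\[
f(\tilde\varphi)+\C U_m\varphi_m=\big(f(\tilde\varphi)-Q\mean{\tilde\varphi}\big)+Q\big(\mean{\tilde\varphi}-\varphi_m\big)+(Q+\C U_m)\varphi_m .
\]
By \eqref{flat}, \eqref{mono}, \eqref{u} and \eqref{Q}, the first two terms are
\[
\lesssim\big(1+(|\C|/a)^{1/2}\big)(a/r)^{3/2}\norm{U}_{*,m}\norm{\varphi}_m\lesssim\eta^{3/2}\norm{U}_{*,m}\norm{\varphi}_m .
\]
The third term is bounded by \eqref{Q}.
\end{proof}

The replacements $U$ and $\tilde\varphi$ are $e_m$-orthogonal to $H^1_0(G_m)$ for every $m$. Hence
\[
\A_0(U,\varphi)=\A_0(U,\tilde\varphi)=\A_0(u,\tilde\varphi)=F_\theta(\varphi)+\sum_mf_m(\tilde\varphi).
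\]
Summing Lemma~\ref{one} over $m$ with the Cauchy--Schwarz inequality, we get
\begin{equation}\label{key}
|\A(U,\varphi)-F_\theta(\varphi)|\lesssim\eta\,\norm{U}_*\norm{\varphi}_*\qquad\text{for all }\varphi\in H.
\end{equation}
This is all we need to know about the bubbles.

\subsection{One cell}

\begin{lemma}\label{cell}
For every $\varphi\in H$,
\begin{equation}\label{osc}
|N|\sum_m\int_{T_m}|\varphi-\varphi_m|^2\lesssim\eta\norm{\varphi}^2 .
\end{equation}
Consequently,
\begin{equation}\label{two}
|\C|\sum_m|\varphi_m|^2\lesssim|N|\,\norm{\varphi}_{L^2(S)}^2+\eta\norm{\varphi}^2,
\qquad
|N|\,\norm{\varphi}_{L^2(S)}^2\lesssim\norm{\varphi}_*^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $y$ be the mean of $\varphi$ over $B'=B(z_m,2L\ell)$, and put $I_m=\norm{\varphi}_{H^1(B')}$. For both values of $p$, the space $H^1(\R^3)$ embeds in $L^6(\R^3)$ and in $L^{2p}(S)$. Apply these embeddings to $\varphi-y$ multiplied by a cut-off supported in $B'$ and equal to $1$ on $B(z_m,L\ell)$. With Poincar\'e's inequality on $B'$, this gives
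\[
\norm{\varphi-y}_{L^6(G_m)}+\norm{\varphi-y}_{L^{2p}(T_m)}\lesssim I_m .
\]
By H\"older's inequality, $\int_{T_m}|\varphi-y|^2\lesssim\ell^{p-1}I_m^2$.

On $B(z_m,r/2)$, write the constant $\varphi_m-y$ as $(\varphi_m-\tilde\varphi)+(\tilde\varphi-\varphi)+(\varphi-y)$. Each term has $L^6$ norm $O(I_m)$. For the first this follows from \eqref{mv}, and for the second from Sobolev's inequality in $H^1_0(G_m)$. Thus $|\varphi_m-y|\lesssim r^{-1/2}I_m$. Since $r\le\ell$,
\[
\int_{T_m}|\varphi-\varphi_m|^2\lesssim\ell^pr^{-1}I_m^2 .
\]
The balls $B'$ have bounded overlap by (H1), and $|N|\ell^p/r\le\eta$. This proves \eqref{osc}. The estimates \eqref{two} follow from the triangle inequality, since the $T_m$ cover $S$ with bounded overlap and $|T_m|\simeq\ell^p$.
\end{proof}

\section{The case of metamaterials and metasurfaces}\label{limit}

\subsection{The asymptotic approximations}
For a linear form on $H$, let $\norm{\cdot}_*'$ denote the norm dual to $\norm{\cdot}_*$.

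\begin{lemma}\label{kohn}
Let $v_\theta\in H$ be a family such that $v_\theta-u^I$ is radiating outside $B_R$, and put $R_\theta=\A(v_\theta,\cdot)-F_\theta$. Assume that, for some $\delta$ with $\eta^{1/2}\le\delta\lesssim1$,
\begin{itemize}
\item[(a)] $\norm{\psi}_*\lesssim\norm{\A(\psi,\cdot)}_*'$ for all $\psi\in H$;
\item[(b)] $\norm{v_\theta}_*\lesssim1$, $\norm{R_\theta}_*'\lesssim\delta$ and $|R_\theta(v_{\theta'})|\lesssim\delta^2$ for all $\theta,\theta'$.
\end{itemize}
Then $u^\infty(\hat x,\theta)-v_\theta^\infty(\hat x)=O(\delta^2)$.
\end{lemma}

\begin{proof}
Let $W=U-v_\theta$. By \eqref{key},
\[
\A(W,\varphi)=-R_\theta(\varphi)+O\big(\eta(1+\norm{W}_*)\norm{\varphi}_*\big).
\]
By (a), $\norm{W}_*\lesssim\delta+\eta\norm{W}_*$, so $\norm{W}_*\lesssim\delta$. Then \eqref{far} and the symmetry of $\A$ give
\[
4\pi W^\infty(\hat x)=\A(W,v_{-\hat x})-R_{-\hat x}(W)=-R_\theta(v_{-\hat x})+O(\eta+\delta^2)=O(\delta^2).\qedhere
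\]
\end{proof}

\subsection{The penetrable case}\label{pen}
We prove part (i) of both theorems. We use only that $\Cb$ is bounded, possibly zero, and that
\[
\delta^2:=\eta+\ell^\lambda+|N-\Cb|\to0 .
\]
Let $v_\theta=u_a$ be the solution of \eqref{PV}. Since $N$ is bounded, \eqref{two} shows that $\norm{\cdot}_*\simeq\norm{\cdot}$. By the definition of $\Theta$,
\begin{equation}\label{diff}
(\A-\A_V)(\psi,\varphi)=N\sum_m\frac{\ell^p}{|S_m|}\int_{S_m}(\psi_m\varphi_m-\psi\varphi)+\int_S(N\Theta-V)\psi\varphi .
\end{equation}
Write $\psi_m\varphi_m-\psi\varphi=(\psi_m-\psi)\varphi_m+\psi(\varphi_m-\varphi)$. The Cauchy--Schwarz inequality and Lemma~\ref{cell} show that the first term in \eqref{diff} is $O(\eta^{1/2}\norm{\psi}\norm{\varphi})$. By (H2), the bounded function $N\Theta-V$ is $O(\delta^2)$ in $L^1(S)$, hence $O(\delta)$ in $L^2(S)$. As $H\subset L^4(S)$, we obtain
\[
|(\A-\A_V)(\psi,\varphi)|\lesssim\delta\norm{\psi}\norm{\varphi}.
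\]
This gives (a), because $\A_V$ has a uniformly bounded inverse. It also gives $\norm{R_\theta}_*'\lesssim\delta$, because $R_\theta=(\A-\A_V)(v_\theta,\cdot)$ and $\norm{v_\theta}\lesssim1$.

Finally, \eqref{holder} and \eqref{mv} show that $v_\theta$ is bounded and that $|v_\theta-(v_\theta)_m|\lesssim\ell^\lambda$ on $S_m$. Since $M\ell^p\lesssim1$, formula \eqref{diff} yields
\[
|R_\theta(v_{\theta'})|\lesssim\ell^\lambda+\norm{N\Theta-V}_{L^1(S)}\lesssim\delta^2 .
\]
Lemma~\ref{kohn} and \eqref{scales} give the error $O(E+a^{s\lambda/p})$.\qed

\subsection{The extreme case}
We prove part (ii) of both theorems. Now $\C>0$ and $N\to\infty$. By \eqref{two},
\begin{equation}\label{small}
\norm{\varphi}_{L^2(S)}\lesssim N^{-1/2}\norm{\varphi}_* .
\end{equation}
In particular, if $\norm{\varphi_a}_*=1$, then every weak limit of $\varphi_a$ in $H$ vanishes on $S$.

\emph{Proof of} (a). Suppose that $\norm{\psi_a}_*=1$ and $\norm{\A(\psi_a,\cdot)}_*'\to0$ along a sequence $a\to0$. We may assume that $\kappa_0$ converges and that $\psi_a\to\psi$ weakly in $H$ and strongly in $L^2(B_R)$. Then $\psi=0$ on $S$. If $\varphi$ vanishes near $\overline S$, all the $\varphi_m$ are zero for small $a$, so $\A_0(\psi,\varphi)=0$ in the limit. Thus $\psi$ is a radiating solution in $\R^3\setminus\overline S$, and $\psi=0$ by (W). Since $\C>0$, we reach the contradiction
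\[
1=\norm{\psi_a}_*^2\le\operatorname{Re}\A(\psi_a,\bar\psi_a)+(1+\kappa_0^2)\norm{\psi_a}_{L^2(B_R)}^2\to0 .
\]

\emph{Proof of} (b). Let $v_\theta=u_D$ solve the Dirichlet problem. Put
\[
J_\theta=\A_0(v_\theta,\cdot)-F_\theta,\qquad\tau=\sup_\theta\norm{J_\theta}_*' .
\]
The form $J_\theta$ annihilates every function that vanishes on $S$, and $R_\theta(\varphi)=J_\theta(\varphi)+\C\sum_m(v_\theta)_m\varphi_m$. As $v_\theta=0$ on $S$, \eqref{two} gives $\C\sum_m|(v_\theta)_m|^2\lesssim\eta$. Hence
\[
\norm{v_\theta}_*\lesssim1,\qquad\norm{R_\theta}_*'\lesssim\tau+\eta^{1/2},\qquad|R_\theta(v_{\theta'})|\lesssim\eta ,
\]
and Lemma~\ref{kohn} yields
\[
u^\infty-u_D^\infty=O(\eta+\tau^2).
\]

It remains to see that $\tau\to0$. Take any sequences $\theta_a$ and $\varphi_a$ with $\norm{\varphi_a}_*=1$. Along a subsequence, $\theta_a$ and $\kappa_0$ converge, so $J_{\theta_a}$ converges in the norm of $H'$. We may also assume that $\varphi_a$ converges weakly, to a function vanishing on $S$. Therefore $J_{\theta_a}(\varphi_a)\to0$. This proves the convergence in all cases.

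\emph{The rates.} By Green's formula, $J_\theta(\varphi)=-\int[\partial_\nu v_\theta]\varphi$, where the integral is over $\partial\Omega$ or $\Sigma$. We recall Ne\v cas' theorem \cite[Theorem 4.24]{McL}: if $v\in H^1$ and $\Delta v\in L^2$ in a bounded Lipschitz domain, and the trace of $v$ is in $H^1$ of the boundary, then $\partial_\nu v\in L^2$, with the corresponding estimate. So $[\partial_\nu v_\theta]$ is bounded in $L^2$ for a volume or a closed surface.
\begin{itemize}
\item For a closed surface, \eqref{small} gives $\tau^2\lesssim N^{-1}$.
\item For a volume, \eqref{small} and the trace inequality $\norm{\varphi}_{L^2(\partial\Omega)}^2\lesssim\norm{\varphi}_{L^2(\Omega)}\norm{\varphi}$ give $\tau^2\lesssim N^{-1/2}$.
\item For a smooth open surface with smooth edge, the single layer operator is an isomorphism from the dual of $H^\beta(\Sigma)$ onto $H^{1-\beta}(\Sigma)$ for $0<\beta<1/2$; see \cite{CS,St}. It depends continuously on $\kappa_0$ and maps $[\partial_\nu v_\theta]$ to $u^I$. By interpolation and \eqref{small},
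\[
|J_\theta(\varphi)|\lesssim\norm{\varphi}_{H^\beta(\Sigma)}\lesssim\norm{\varphi}_{L^2(\Sigma)}^{1-2\beta}\norm{\varphi}^{2\beta}\lesssim N^{\beta-1/2}\norm{\varphi}_* ,
\]
so $\tau^2\lesssim N^{2\beta-1}$.
\end{itemize}
In view of \eqref{scales}, Theorems~\ref{vol} and~\ref{sur} are proved.\qed

\appendix
\section{The two definitions of the resonance}

In \cite{Source} the resonance is defined by
\[
\hat\omega^2=\frac{8\pi k}{(\rho-\rho_0)\hat A},\qquad
\hat A=\frac1{|\partial D_m|}\int_{\partial D_m}\int_{\partial D_m}\frac{x-y}{|x-y|}\cdot\nu_y\,dy\,dx .
\]
Let $P(x)=\int_B(4\pi|x-y|)^{-1}dy$. Denote by $P_{\rm area}$ and $P_{\rm eq}$ its averages over $\partial B$ with respect to the area and to the equilibrium measure. The divergence theorem gives $\hat A=-8\pi a^2P_{\rm area}$, and Fubini's theorem gives $P_{\rm eq}=|B|/\Capa(B)$. Therefore
\[
\frac{\hat\omega^2}{\omega_M^2}=\frac1{1-\varepsilon}\,\frac{P_{\rm eq}}{P_{\rm area}} .
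\]
For a ball the two averages coincide. When $\gamma=1$, the factor $1-\varepsilon$ is covered by the term $O(a^2)$ in our definition of a frequency near the resonance. The regime (1a) does not involve the resonance. So the statements of \cite{Source} hold as written for balls, and for every shape in (1a).

Now take a spheroid with semi-axes $1,1,c$, where $c\ne1$; the ratio above does not depend on its size. Parametrize the boundary by $x_3=cz$, $-1\le z\le1$. By the classical formulas for ellipsoids \cite{Kel}, the equilibrium measure is uniform in $z$, and on the boundary
\[
P=\text{const}+(1-c^2)\,z^2\,\frac c4\int_0^\infty\frac{\xi\,d\xi}{(1+\xi)^2(c^2+\xi)^{3/2}} .
\]
The area has density $2\pi\sqrt{c^2+(1-c^2)z^2}$. Both functions are strictly increasing in $(1-c^2)z^2$, so $P_{\rm area}>P_{\rm eq}$.

For such bubbles, choose the parameters of the regime (2) with $\hat\omega$ in place of $\omega_M$. Then $\omega$ is away from $\omega_M$, so $|\C|\simeq a$, $\eta\to0$ and $|N|\simeq a^{h_1}\to0$. Section~\ref{pen}, with $\Cb=0$, gives $u^\infty\to0$. The medium predicted with $\hat\omega$ has instead a nonzero potential of constant sign and of size $|l_M|^{-1}$. For large $|l_M|$, its forward amplitude is nonzero by the Born approximation. The correction is therefore necessary.

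\begin{remark}
The discrepancy lies in the coefficient of the point-interaction system, and not in the passage from that system to the limit. Indeed, let $\C$ be any real number with $\eta\to0$, and suppose that
\[
Y_m+\C\sum_{j\ne m}\Phi(z_m,z_j)Y_j=u^I(z_m),\qquad m=1,\dots,M.
\]
Let $U$ be obtained from $u^I-\C\sum_jY_j\Phi(\cdot,z_j)$ by Helmholtz replacement in the balls $G_m$. The mean value formula gives
\[
\A_0(U,\varphi)=F_\theta(\varphi)-\C\sum_mY_m\varphi_m,\qquad U_m=(1+O(\eta))Y_m .
\]
So \eqref{key} holds, and Section~\ref{limit} applies word for word to the far field of this system. In particular it applies with the coefficient used in \cite{Source,Point}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Source} H. Ammari, D.P. Challa, A.P. Choudhury, and M. Sini, The equivalent media generated by bubbles of high contrasts: Volumetric metamaterials and metasurfaces, \emph{Multiscale Model. Simul.} \textbf{18} (2020). We refer to the version arXiv:1811.02912.

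\bibitem{Point} H. Ammari, D.P. Challa, A.P. Choudhury, and M. Sini, The point-interaction approximation for the fields generated by contrasted bubbles at arbitrary fixed frequencies, \emph{J. Differential Equations} \textbf{267} (2019), 2104--2191.

\bibitem{Minn} H. Ammari, B. Fitzpatrick, D. Gontier, H. Lee, and H. Zhang, Minnaert resonances for acoustic waves in bubbly media, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{35} (2018), 1975--1998.

\bibitem{Screen} H. Ammari, B. Fitzpatrick, D. Gontier, H. Lee, and H. Zhang, A mathematical and numerical framework for bubble meta-screens, \emph{SIAM J. Appl. Math.} \textbf{77} (2017), 1827--1850.

\bibitem{AZ} H. Ammari and H. Zhang, Effective medium theory for acoustic waves in bubbly fluids near Minnaert resonant frequency, \emph{SIAM J. Math. Anal.} \textbf{49} (2017), 3252--3276.

\bibitem{CCF} D. Cafiero, M. Correggi, and D. Fermi, Homogenization of point interactions, arXiv:2603.21400.

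\bibitem{CMPT} R. Caflisch, M. Miksis, G. Papanicolaou, and L. Ting, Effective equations for wave propagation in bubbly liquids, \emph{J. Fluid Mech.} \textbf{153} (1985), 259--273.

\bibitem{CMS} D.P. Challa, A. Mantile, and M. Sini, Characterization of the equivalent acoustic scattering for a cluster of an extremely large number of small holes, arXiv:1711.05003.

\bibitem{CM} D. Cioranescu and F. Murat, A strange term coming from nowhere, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 45--93.

\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, third edition, Springer, 2013.

\bibitem{CS} M. Costabel and E.P. Stephan, An improved boundary element Galerkin method for three-dimensional crack problems, \emph{Integral Equations Operator Theory} \textbf{10} (1987), 467--504.

\bibitem{FA} F. Feppon and H. Ammari, Homogenization of sound-soft and high-contrast acoustic metamaterials in subcritical regimes, \emph{ESAIM Math. Model. Numer. Anal.} \textbf{57} (2023), 491--543.

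\bibitem{GV} D. G\'erard-Varet, A simple justification of effective models for conducting or fluid media with dilute spherical inclusions, arXiv:1909.11931.

\bibitem{Kel} O.D. Kellogg, \emph{Foundations of Potential Theory}, Springer, 1929.

\bibitem{KP} A. Khrabustovskyi and O. Post, Operator estimates for the crushed ice problem, arXiv:1710.03080.

\bibitem{Kohn} W. Kohn, Variational methods in nuclear collision problems, \emph{Phys. Rev.} \textbf{74} (1948), 1763--1772.

\bibitem{McL} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

\bibitem{Ned} J.-C. N\'ed\'elec, \emph{Acoustic and Electromagnetic Equations}, Springer, 2001.

\bibitem{St} E.P. Stephan, Boundary integral equations for screen problems in $\R^3$, \emph{Integral Equations Operator Theory} \textbf{10} (1987), 236--257.

\end{thebibliography}
\end{document}
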